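\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\Rem}{\mathcal R}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\inc}{\mathrm{in}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\title{Nonlinear coherent states through infinitely many avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a semi-classical system of two cubic Schr\"odinger equations on the line, with an avoided crossing of width $\sqrt\eps$. A coherent state on the upper level returns to the crossing indefinitely and emits a wave packet at each passage. For every defocusing coupling, and for small focusing ones, we describe the wave function up to time $\eps^{-N}$, for any $N$. The error of the leading order approximation is exactly of order $\eps^{1/4}\log t$. It comes from the interaction of the two packets which leave a crossing, and an explicit correction lowers it to almost $\sqrt\eps$. For a coupling of any size and sign, the populations of the two levels obey the iterated Landau--Zener law uniformly on the whole time axis.
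\end{abstract}
\maketitle

\section{Introduction}

In the Born--Oppenheimer picture, a wave packet stays on its energy level as long as this level is isolated. When two levels come within a distance of order $\sqrt\eps$, a fraction of the mass, given by the Landau--Zener formula, changes level. For linear systems, the outgoing packets were computed by Hagedorn and Joye \cite{HJ}. More recent works treat codimension one crossings \cite{FLR}, conical intersections \cite{FGH} and trajectories passing near them \cite{Cu}. They describe one passage, on a bounded time interval.

For a nonlinearity of critical size, Carles and Fermanian Kammerer \cite{CF1} showed that a scalar coherent state keeps its form, with a nonlinear profile. In the one-dimensional cubic case their result holds up to an Ehrenfest time $C|\log\eps|$. Adiabatic theorems for systems with a gap are proved in \cite{CF2,Ha2}, and an estimate uniform in time for scalar short range potentials in \cite{Ca}.

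The closest work is that of Hari \cite{Ha}, on the system \eqref{NLS} below. For a small coupling constant and $0<\sigma<1/6$, the solution is approximated there up to the time $c_0\eps^{1/2-\sigma}$ after the first crossing, with an error $O(\eps^{\sigma/2})$. Positive times of order one are left open.

We follow the solution through all the successive crossings, far beyond the Ehrenfest time, and we find the exact size of the error.

\subsection{Framework}
Fix $c>0$ and $\kappa\in\R$. We study
\begin{equation}\label{NLS}
i\eps\partial_t\psi^\eps+\frac{\eps^2}2\partial_x^2\psi^\eps-V_\delta\psi^\eps=\kappa\eps^{3/2}|\psi^\eps|^2\psi^\eps,
\qquad V_\delta(x)=\begin{pmatrix}x&\delta\\ \delta&-x\end{pmatrix},\quad\delta=c\sqrt\eps .
\end{equation}
Schwartz data give global Schwartz solutions, with conserved mass. The eigenvalues $\pm\sqrt{x^2+\delta^2}$ have smooth real unit eigenvectors $\chi^\pm_\delta$, with $|\partial_x^j\chi_\delta^\pm|\le C_j\delta(|x|+\delta)^{-1-j}$ for $j\ge1$. Up to $O(\delta/|x|)$, the vector $\chi_\delta^+$ is $\mathbf e_1$ for $x>0$ and $\mathbf e_2$ for $x<0$.

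Fix a speed $\xi_0>0$ and set
\[
h=\sqrt\eps,\quad P=-i\eps\partial_x,\quad H=\tfrac12P^2+V_\delta,\quad E_0=\tfrac12\xi_0^2,\quad L=\eps^{-1}(H-E_0).
\]
We work with $\psi=e^{iE_0t/\eps}\psi^\eps$, which solves $(i\partial_t-L)\psi=\kappa h|\psi|^2\psi$. With the Pauli matrices, $V_\delta=x\sigma_3+\delta\sigma_1$, and the equation is invariant under $(\mathcal J\psi)(x)=\sigma_1\psi(-x)$.

\begin{notation}
We write $\|\cdot\|$ for the $L^2(\R)$ norm, $u\cdot v=u_1v_1+u_2v_2$, $\jap t=(1+t^2)^{1/2}$ and $\|u\|_{\Sigma^k}=\|u\|_{H^k}+\|y^ku\|$. Constants never depend on $\eps$, on $t$ or on the number $n$ of a crossing.
\end{notation}

\subsection{Classical trajectories and actions}
The upper trajectory of energy $E_0$ is periodic. In the limit $\delta\to0$ it meets $x=0$ at the times $t_n=2n\xi_0$. After applying $\mathcal J^n$, the $n$-th passage looks like the first one. In the local time $s=t-t_n$, put
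\[
q_\pm(s)=\xi_0s\mp\frac{s^2}2,\qquad \nu=\frac{c^2}{2\xi_0},\qquad p=e^{-2\pi\nu}=e^{-\pi c^2/\xi_0}.
\]
A packet arrives along $q_-$ for $s<0$. It leaves along $q_+$ on the upper level and along $q_-$ on the lower level. The associated wave packets are
\[
\W_\pm(s)u=h^{-1/2}u\Big(\frac{x-q_\pm}h\Big)\Big(1\mp\frac s{2\xi_0}\Big)^{\pm2i\nu}
\exp\frac i\eps\Big(\int_0^s\dot q_\pm^2+\dot q_\pm(x-q_\pm)\Big).
\]

\subsection{Initial time and data}
Let $0<T\le\xi_0$, $a\in\Sch(\R)$ and $\varphi_0=|q_-(-T)/h|^{i\nu}\,(\W_-(-T)a)\,\chi_\delta^+$. We assume that, for all $j,k$,
\begin{equation}\label{data}
\|\psi(-T)-\varphi_0\|+\|P(\psi(-T)-\varphi_0)\|\le Ch|\log h|,\qquad\|x^jP^k\psi(-T)\|\le C_{jk}.
\end{equation}

\begin{remark}
This covers the data of \cite{Ha}. They have a profile $\tilde a$ and are centred on the trajectory $(x^+,\xi^+)$ of $\sqrt{x^2+\delta^2}$ passing through $(0,\xi_0)$ at $t=0$. Since $\int_0^\infty(1-x/\sqrt{x^2+\delta^2})\,dx=\delta$, Newton's equation gives, for $-T\le t<0$,
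\[
\xi^+(t)=\dot q_-(t)+\frac\delta{\xi_0}+O\Big(\frac\eps{h+|t|}+\eps|\log\eps|\Big),\qquad
x^+(t)=q_-(t)+\frac{\delta t}{\xi_0}+O(\eps|\log\eps|).
\]
So \eqref{data} holds, up to a constant phase, with $a(y)=e^{icy/\xi_0}\tilde a(y+cT/\xi_0)$.
\end{remark}

\subsection{Main result}
We first define the polarizations, the profiles and the approximate solutions.

\emph{Polarizations.} The equation $i\xi_0g'=(X\sigma_3+c\sigma_1)g$ has a solution $e^{-iX^2/2\xi_0}b^+(X)$ with $|b^+|=1$ and
\[
b^+(X)\sim X^{-i\nu}\big(\mathbf e_1+\mathbf c_1X^{-1}+\mathbf c_2X^{-2}+\dots\big),\qquad X\to+\infty .
\]
This expansion may be differentiated termwise \cite{Wa}. Put $b^-=(-\overline{b_2^+},\overline{b_1^+})$ and $b^\inc(X)=\sigma_1\overline{b^+(-X)}$. Multiplied by $e^{iX^2/2\xi_0}$, these two functions are also solutions. The Landau--Zener formula (see the appendix of \cite{FG}) states that, for a constant $r$,
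\begin{equation}\label{LZ}
b^\inc=\sqrt p\,b^-+r\,e^{-iX^2/\xi_0}b^+,\qquad|r|^2=1-p .
\end{equation}
Choose a smooth $\theta$ with $0\le\theta\le1$, $\theta(X)+\theta(-X)=1$ and $\theta=1$ on $[1,\infty)$. Set $B^\pm=\theta b^\pm$ and $B^\inc(X)=\theta(-X)b^\inc(X)$.

\emph{Profiles.} Let $\Phi_s$ be the flow of
\begin{equation}\label{profile}
i\partial_su+\tfrac12\partial_y^2u=\kappa|u|^2u .
\end{equation}
With $p_+=1-p$ and $p_-=p$, define
\[
\Theta^\pm[u](\sigma,y)=\kappa p_\mp\int_\sigma^\infty|u(y\mp\tau^2)|^2d\tau .
\]
For $\gamma\in\{0,\eps^{1/4}\}$, the transfer maps are
\[
\mathcal T_+^\gamma u=r\,e^{-iy^2/\xi_0}e^{-i\gamma\Theta^+[u](0,y)}u,\qquad
\mathcal T_-^\gamma u=\sqrt p\,e^{-i\gamma\Theta^-[u](0,y)}u .
\]
The profile $a_n^\gamma$ reaching the $n$-th crossing, and the profile $v_n^\gamma$ emitted there, are
\[
a_0^\gamma=\Phi_Ta,\qquad a_{n+1}^\gamma(y)=(\Phi_{2\xi_0}\mathcal T^\gamma_+a_n^\gamma)(-y),\qquad v_n^\gamma(s)=\Phi_s\mathcal T_-^\gamma a_n^\gamma .
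\]
For $\gamma=0$ they do not depend on $\eps$.

\emph{Approximate solutions.} Let $\zeta$ be smooth and nondecreasing, equal to $0$ for $s\le-3\xi_0/2$ and to $1$ for $s\ge-\xi_0$. Let $\zeta_0(s)=\zeta(s)-\zeta(s-2\xi_0)$. Set
\[
U_n^\inc(s)=\Phi_sa_n^\gamma,\qquad
U_n^\pm(s)=e^{i\gamma\zeta_0(s)\Theta^\pm[a_n^\gamma](s/\gamma,y)}\,\Phi_s\mathcal T_\pm^\gamma a_n^\gamma,
\]
where the exponential is $1$ if $\gamma=0$. With the $B$'s evaluated at $X=x/h$, put
\begin{equation}\label{Psi}
\begin{gathered}
\Psi^{(n)}(s)=\zeta_0\,(\W_-U_n^\inc)B^\inc+\zeta_0\,(\W_+U_n^+)B^++\zeta\,(\W_-U_n^-)B^-,\\
\Psi(t)=\sum_{n\ge0}e^{in\Omega}\mathcal J^n\Psi^{(n)}(t-t_n),\qquad
\Omega=\frac{2\xi_0^3}{3\eps}-2\nu\log\frac{2\xi_0^2}h .
\end{gathered}
\end{equation}
We call $\Psi_0$ the function obtained for $\gamma=0$, and $\Psi_1$ the one obtained for $\gamma=\eps^{1/4}$. Away from the times $t_n$, both are sums of one trapped coherent state on the upper level and of escaping coherent states on the lower level.

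\begin{definition}\label{def:rad}
A function $u\in\Sch(\R)$ is \emph{radiative} if there are $\alpha\in L^\infty$ and $\mu>0$ such that, uniformly in $y$ as $s\to+\infty$,
\[
(\Phi_su)(y)=s^{-1/2}e^{iy^2/2s}\alpha(y/s)e^{-i\kappa|\alpha(y/s)|^2\log s}+O(s^{-1/2-\mu}).
\]
We say that {\rm(R)} holds if $\sqrt p\,a_n^0$ is radiative for every $n$.
\end{definition}

For $\kappa>0$, every Schwartz function is radiative, by the theorem of Deift and Zhou \cite{DZ} and a rescaling. We shall see that (R) concerns only finitely many $n$, and that it holds when $|\kappa|\le\kappa_0(a,c,\xi_0,T)$. So (R) holds for all $\kappa\ge-\kappa_0$.

\begin{theorem}[Main theorem]\label{main}
Assume \eqref{data} and {\rm(R)}, for instance $\kappa\ge-\kappa_0$. Let $N\ge1$ and $\mu>0$. There are $C,\eps_0>0$ such that, for $\eps\le\eps_0$ and $-T\le t\le\eps^{-N}$:
\begin{enumerate}
\item $\|\psi(t)-\Psi_0(t)\|\le C\eps^{1/4}\log(2+|t|)$;
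\item $\|\psi(t)-\Psi_0(t)\|\ge C^{-1}\eps^{1/4}\log(2+t)$, provided $\kappa\ne0$, $a\ne0$ and $t\ge\xi_0$;
\item $\|\psi(t)-\Psi_1(t)\|\le C\sqrt\eps\,|\log\eps|\,\jap t^\mu$.
\end{enumerate}
\end{theorem}

The second theorem has no assumption on $\kappa$, and its last two points have no upper bound on $t$. We write $\psi_\pm=\chi_\delta^\pm\cdot\psi$.

\begin{theorem}[Transitions between the modes]\label{all}
Let $\kappa\in\R$ and assume \eqref{data}. There are $\beta,\beta',C>0$ such that the following holds for small $\eps$.
\begin{enumerate}
\item For $-T\le t\le\beta|\log\eps|$,
\[
\|\psi(t)-\Psi_1(t)\|\le C\sqrt\eps\,|\log\eps|\,e^{Ct},\qquad\|\psi(t)-\Psi_0(t)\|\le C\eps^{1/4}e^{Ct}.
\]
\item For all $n\ge0$ and all $t\ge-T$ with $t_{n-1}<t<t_n$,
\[
\big|\,\|\psi_+(t)\|^2-(1-p)^n\|a\|^2\big|\le C\eps^{\beta'}+\frac{C\sqrt\eps}{\min(t-t_{n-1},t_n-t)} .
\]
\item For all $t\ge\beta|\log\eps|$, the masses in $\{x>0\}$ and in $\{x<0\}$ are $\frac1{2-p}\|a\|^2$ and $\frac{1-p}{2-p}\|a\|^2$, up to $C\eps^{\beta'}$.
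\end{enumerate}
\end{theorem}

On the time interval of \cite{Ha}, this gives an error $O(\sqrt\eps|\log\eps|)$ for every $\kappa$. The term of order $\eps^{1/4}$ is a nonlinear effect: the two packets leaving a crossing overlap during a time $\eps^{1/4}$, and each one modulates the phase of the other.

\begin{remark}
Two questions remain open. Points (1) and (2) of Theorem~\ref{main} suggest that $\Psi_0$ is accurate as long as $\log t\ll\eps^{-1/4}$, but we prove this only for polynomial times. If (R) fails, as it does when a soliton is emitted, we describe the wave function only for logarithmic times.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:sketch} states the intermediate results and deduces Theorem~\ref{main}. The profiles are studied in Section~\ref{sec:prof} and the approximate solution in Section~\ref{sec:app}. Section~\ref{sec:conv} proves the convergence for polynomial times. Section~\ref{sec:trans} concerns the populations.

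\section{Sketch of proof of the main theorem}\label{sec:sketch}

Fix $\eta\in(\sqrt{1-p},1)$. In all the statements below, $\eps$ is small enough.

\subsection{The profiles}
\begin{proposition}\label{p:an}
For all $\kappa\in\R$ and $k\ge1$,
\[
\|a_n^\gamma\|_{\Sigma^k}+\|\mathcal T^\gamma_\pm a_n^\gamma\|_{\Sigma^k}\le C_k\eta^n,\qquad
\|a_n^\gamma-a_n^0\|_{\Sigma^k}+\|\mathcal T^\gamma_\pm a_n^\gamma-\mathcal T^0_\pm a_n^0\|_{\Sigma^k}\le C_k\gamma\eta^n .
\]
For $s\ge0$,
\[
\|v_n^\gamma(s)\|_{H^1}\le C\eta^n,\quad\|v_n^\gamma(s)\|_{\Sigma^k}\le C_k\eta^ne^{C_ks},\quad\|v_n^\gamma(s)-v_n^0(s)\|\le C\gamma\eta^ne^{Cs}.
\]
\end{proposition}

For $s\ge1$, write $v_n^\gamma(s,y)=s^{-1/2}e^{iy^2/2s}A_n^\gamma(s,y/s)$.

\begin{proposition}\label{p:rad}
Assume {\rm(R)}. Given $N$, $k$ and $\mu>0$, for $1\le s\le\eps^{-N}$ we have
\begin{gather}
\|A_n^\gamma\|_{\Sigma^k}\le C\eta^ns^\mu,\qquad
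\||A_n^\gamma|^2\|_{W^{k,\infty}}+s^{3/2}\|\partial_s|A_n^\gamma|^2\|_\infty\le C\eta^{2n},\label{Areg}\\
\|v_n^\gamma(s)-v_n^0(s)\|\le C\gamma\eta^n\log(2+s).\label{Adiff}
\end{gather}
If $\kappa\ne0$ and $a\ne0$, then $\|v_0^\gamma(s)-v_0^0(s)\|\ge C^{-1}\gamma\log(2+s)$ for $0\le s\le\eps^{-N}$.
\end{proposition}

\subsection{Through the crossing points}
From now on $\Psi=\Psi_1$, $w=\psi-\Psi$ and $\Rem=(i\partial_t-L)\Psi-\kappa h|\Psi|^2\Psi$. Outside Section~\ref{sec:prof}, $\gamma=\eps^{1/4}$ and we drop it from the profiles. Put
\begin{gather*}
\mathcal M_k(t)=1+\sup_n\ \sup_{0\le s\le t+2\xi_0}\eta^{-n}\big\|\jap{y/\jap s}^kv_n(s)\big\|_{H^k},\\
\mathsf e(s)=\frac h{h+|s|\jap s}+\frac\gamma{\jap{s/\gamma}^2}.
\end{gather*}
In general $\mathcal M_k\le C_ke^{C_kt}$. Under (R), $\mathcal M_k\le C\jap t^\mu$ for $t\le\eps^{-N}$ and any $\mu>0$.

\begin{proposition}\label{p:rem}
For every $K$ there is $k$ such that
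\[
\|\Rem(t)\|+\jap t^{-1}\|P\Rem(t)\|\le C\mathcal M_k(t)^3\Big(h^K+\sum_{n\ge0}\eta^n\mathsf e(t-t_n)\Big).
\]
In particular, under {\rm(R)}, $\|\Rem(t)\|\le C$ for $t\le\eps^{-N}$, and $\int_{-T}^{\eps^{-N}}\|\Rem\|\,dt\le Ch|\log h|$.
\end{proposition}

\subsection{Beyond the Ehrenfest time}
Let $\omega=\jap x^{-1/4}$ and $J=[-T,t_*]$, with $-T+\eps\le t_*\le\eps^{-N}$. Our bootstrap assumption is
\begin{equation}\label{boot}
h^{1/2}|w(t,x)|\le h^{1/4}\omega(x)\qquad\text{on }J\times\R .
\end{equation}

\begin{proposition}\label{p:L2}
Assume {\rm(R)} and \eqref{boot}. For every $\mu>0$, we have $\|w(t)\|\le C_\mu h|\log h|\jap t^\mu$ on $J$.
\end{proposition}

\begin{proposition}\label{p:Linf}
Assume {\rm(R)}. Then \eqref{boot} holds for $t_*=-T+\eps$. Moreover, \eqref{boot} implies $h^{1/2}|w|\le Ch^{3/8}\omega$ on $J\times\R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
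By Proposition~\ref{p:Linf} and continuity, \eqref{boot} holds up to $t_*=\eps^{-N}$. Proposition~\ref{p:L2} then gives (3). If $\mu N<1/8$, the error in (3) is $o(\eps^{1/4})$, so it suffices to prove (1) and (2) for $\Psi_1-\Psi_0$.

The upper bound follows by summing Proposition~\ref{p:an} and \eqref{Adiff} over $n$. For the lower bound, restrict to $|x-q_-(t)|\le\epsilon_1\jap t$, with $\epsilon_1$ small and fixed. Up to $O(h)$, this region contains the first emitted packet and no other one (see Section~\ref{ss:nl}). The last assertion of Proposition~\ref{p:rad} concludes.
\end{proof}

\section{Properties of the profiles}\label{sec:prof}

\subsection{The sequence of crossings}
\begin{proof}[Proof of Proposition~\ref{p:an}]
On bounded time intervals and bounded subsets of $L^2$, Strichartz estimates give $\|\Phi_su\|_{L^4_sL^\infty}\le C\|u\|$. Since $\||u|^2u\|_{\Sigma^k}\le C\|u\|_\infty^2\|u\|_{\Sigma^k}$, Gronwall's lemma yields
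\begin{equation}\label{tame}
\|\Phi_su-e^{is\partial_y^2/2}u\|_{\Sigma^k}\le C_k\|u\|^2\|u\|_{\Sigma^k}.
\end{equation}
Let $F^\gamma$ be the map $a_n^\gamma\mapsto a_{n+1}^\gamma$. The linear part of $F^0$ is $r\,\mathcal U$, where $\mathcal U$ is a metaplectic operator with matrix
\[
-\begin{pmatrix}1&2\xi_0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2/\xi_0&1\end{pmatrix}.
\]
This matrix has trace $2$, so its powers grow linearly and $\|\mathcal U^n\|_{\Sigma^k\to\Sigma^k}\le C\jap n^k$. Hence $|u|_k=\sum_n\eta^{-n}\|(r\,\mathcal U)^nu\|_{\Sigma^k}$ is an equivalent norm, and $|r\,\mathcal Uu|_k\le\eta|u|_k$. As $\|a_n^0\|^2=(1-p)^n\|a\|^2$, \eqref{tame} gives
\[
|a^0_{n+1}|_k\le(\eta+C(1-p)^n)|a_n^0|_k,\qquad\text{so}\qquad|a_n^0|_k\le C\eta^n .
\]

Since $\Sigma^k$ is an algebra, $F^0$ has Lipschitz constant $\eta+CR^2$ on the ball $|u|_k\le R$, for bounded $R$. The function $\Theta^\pm[u](0,\cdot)$ is the convolution of $|u|^2$ with a kernel in $L^1+L^\infty$. Its derivatives of order less than $k$ are therefore $O(|u|_k^2)$ in $L^\infty$, and the $k$-th one is $O(|u|_k^2)$ in $L^2+L^\infty$. Thus, on bounded sets,
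\[
|\mathcal T_\pm^\gamma u-\mathcal T_\pm^0u|_k+|F^\gamma u-F^0u|_k\le C\gamma|u|_k^3 .
\]
As long as $d_n=|a_n^\gamma-a_n^0|_k\le\eta^n$, we get $d_{n+1}\le(\eta+C\eta^{2n})d_n+C\gamma\eta^{3n}$. By induction $d_n\le C\gamma\eta^n$.

The three bounds on $v_n^\gamma$ follow respectively from the conservation of mass and energy, from \eqref{tame} on unit intervals, and from Gronwall's lemma in $L^2$.
\end{proof}

\subsection{The emitted profiles}
We prove Proposition~\ref{p:rad}. The function $A=A^\gamma=\eta^{-n}A_n^\gamma$ solves
\begin{equation}\label{eqA}
i\partial_sA+\frac1{2s^2}\partial_z^2A=\frac{\kappa_n}s|A|^2A,\qquad\kappa_n=\kappa\eta^{2n},
\end{equation}
and $A(1)$ lies in a bounded subset of $\Sch$. As in \cite{HN}, we use
\begin{equation}\label{mod}
\partial_s|A|^2=-s^{-2}\IM(\bar A\,\partial_z^2A).
\end{equation}

\emph{Step 1: small coupling.} While $\|A\|_\infty\le M$, we have $\|A\|_{H^3}\le Cs^{C|\kappa_n|M^2}$, and also $|\partial_s|A||\le s^{-2}\|\partial_z^2A\|_\infty$. If $|\kappa_n|$ is small, a continuity argument shows that $\|A\|_\infty\le M$ for all $s$, with a fixed $M$, and that $s^{-2}\|\partial^2_zA\|_\infty\le Cs^{-3/2}$. Integrating \eqref{eqA} as an ordinary differential equation then shows that the datum is radiative.

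The constants of Proposition~\ref{p:an} are uniform for $|\kappa|\le1$. So (R) holds for small $|\kappa|$, and in general it concerns finitely many $n$. Under (R), $\|A^0\|_\infty\le M$ for all $n$ and $s$.

\emph{Step 2: regularity.} Fix $\mu>0$, and let $\Delta(s)$ be the supremum of $|A(s,z)-A(s,z')|$ over $|z-z'|\le s^{-\mu}$. We claim that $\Delta(s)\to0$ for $\gamma=0$ and each fixed $n$.

In Definition~\ref{def:rad}, $\alpha$ is a uniform limit of continuous functions vanishing at infinity, so it is uniformly continuous. If $\mu_0$ is the exponent in that definition, the $H^1$ bound on $v_n^0$ gives
\[
\big||\alpha(z)|-|\alpha(z')|\big|\le C(s^{-\mu_0}+s|z-z'|^{1/2})\qquad\text{for all }s\ge1 .
\]
So $|\alpha|$ is H\"older continuous, and the claim follows.

For $\gamma=\eps^{1/4}$, we work on an interval where $Z=A^\gamma-A^0$ satisfies
\begin{equation}\label{bootZ}
\|Z\|_\infty\le\gamma^{1/2}.
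\end{equation}
For fixed $m$, in both cases, $|\kappa_n|\Delta(s)^{1/m}$ tends to $0$ as $s\to\infty$ and $\eps\to0$, uniformly in $n$.

Let $Y=\|\partial_z^mA\|$. Split $A$ into its mollification at scale $s^{-\mu}$ and a remainder, which is bounded by $\Delta$. The Gagliardo--Nirenberg inequality gives, for $1\le j<m$,
\[
\|\partial_z^jA\|_{L^{2m/j}}\le C_m(\Delta^{1-j/m}Y^{j/m}+s^{\mu j})\le C_m(\Delta^{1/m^2}Y^{1/m}+s^\mu)^j .
\]
By H\"older's inequality,
\[
sY'\le(C_0+C_m|\kappa_n|\Delta^{1/m})Y+C_ms^{\mu m},
\]
where $C_0$ \emph{does not depend on $m$}. Hence $Y\le Cs^{C_0+1+\mu m}$. We interpolate with the conserved mass, taking $m$ large and $\mu$ small. This gives $\|A\|_{H^k}\le Cs^\mu$ for all $k$ and all $\mu>0$.

The moments $\|z^kA\|$ stay bounded, because
\[
\frac d{ds}\|z^kA\|\le Cs^{-2}\|z^{k-1}\partial_zA\|\le Cs^{-2}(\|z^kA\|+\|A\|_{H^k}).
\]
With \eqref{mod}, this proves \eqref{Areg}.

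\emph{Step 3: the difference.} By Step 2,
\[
s\frac d{ds}\|Z\|_{H^m}\le C_0\|Z\|_{H^m}+C_{m,\mu}s^\mu\|Z\|_{H^{m-1}},
\]
with $C_0$ independent of $m$ and without the last term if $m=0$. By induction, $\|Z\|_{H^m}\le C_m\gamma s^{C_0+1}$. Interpolation gives $\|Z\|_{H^2}\le C_\mu s^\mu(\gamma+\|Z\|)$ for all $\mu>0$.

Let $\rho=|A^\gamma|^2-|A^0|^2$. In the equation for $Z$, the nonlinear term is $\kappa_ns^{-1}(|A^\gamma|^2Z+\rho A^0)$. With \eqref{mod} we obtain
\[
\frac d{ds}\|Z\|\le\frac Cs\|\rho\|,\qquad\|\partial_s\rho\|\le Cs^{-7/4}(\gamma+\|Z\|).
\]
Gronwall's lemma, applied to $(\gamma+\|Z\|)/\log(2+s)$, gives
\begin{equation}\label{Zb}
\|Z\|\le C\gamma\log(2+s),\quad\|Z\|_{H^2}\le C_\mu\gamma s^\mu,\quad\|\rho\|+s^{3/2}\|\partial_s\rho\|\le C\gamma .
\end{equation}
This improves \eqref{bootZ} for $s\le\eps^{-N}$, and proves \eqref{Adiff}.

\emph{Step 4: the lower bound.} Let $n=0$ and $\rho_0=|\Phi_Ta|^2$. The momenta $\IM\int\bar v\,\partial_yv$ of $v_0^\gamma$ and $v_0^0$ are conserved, and their difference is
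\[
-\gamma p\int\rho_0\,\partial_y\Theta^-(0,y)\,dy=\gamma\kappa p(1-p)\sqrt{\frac\pi8}\int|\xi|^{1/2}|\hat\rho_0(\xi)|^2d\xi=:\gamma m_0 .
\]
Here we used $\int_0^\infty\sin(\xi\tau^2)\,d\tau=\operatorname{sgn}\xi\,\sqrt{\pi/(8|\xi|)}$. If $\kappa\ne0$ and $a\neq0$, then $m_0\ne0$. The $H^1$ bounds then give $\|v_0^\gamma-v_0^0\|\ge C^{-1}\gamma$ for all $s$.

The momentum also equals $\int z|A|^2+s^{-1}\IM\int\bar A\partial_zA$. So $|\int z\rho\,dz|\ge\gamma|m_0|/2$ at every large time $s_1$. Let $\lambda=s_1^{-1/20}$. The region $|A^0|\ge\lambda$ contributes at most $C\lambda^{-3}\||A^0|^2\rho\|$ to this integral. Elsewhere
\[
|\rho|\le\big(2\lambda^{1/2}|A^0|^{1/2}+\gamma^{1/4}|Z|^{1/2}\big)|Z|,
\]
which contributes at most $C(\lambda^{1/2}+\gamma^{1/4})\gamma\log s_1$, since the moments are bounded. Hence $\||A^0|^2\rho(s_1)\|\ge\gamma s_1^{-1/5}$ for $s_1$ large and $\eps$ small.

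Finally, let $\Gamma=\IM(\overline{A^0}Z)$. By \eqref{eqA}, \eqref{Areg} and \eqref{Zb}, for $s\ge s_1$ we have in $L^2$
\[
s\partial_s\Gamma=-\kappa\rho\RE(\overline{A^0}A^\gamma)+O(\gamma s^{-1/2})=-\kappa(|A^0|^2\rho)(s_1)+O(\gamma s_1^{-1/2}+\gamma^{3/2}).
\]
Fixing $s_1$ large, we get $M\|Z\|\ge\|\Gamma\|\ge C^{-1}\gamma\log s-C\gamma$. Together with the previous lower bound, this ends the proof. \qed

\section{Approximation through the crossings}\label{sec:app}

We prove Proposition~\ref{p:rem}. The exponent $K$ is arbitrary. In Sections~\ref{ss:one}--\ref{ss:nl}, the symbol $O$ refers to the $L^2$ norm when applied to a wave packet, and we omit the factors $\eta^n$ and $\mathcal M_k$. We estimate $\Rem$ only. The operator $P$ acts on profiles as $\dot q_\pm-ih\partial_y$ and on polarizations as $-ih\partial_X$, so the same computations apply to $P\Rem$.

\subsection{One packet}\label{ss:one}
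Consider one of the three terms of $\Psi^{(n)}$, without its time cutoff. Write it as $\varphi B$, with $\varphi=\W_\pm U$ and $B=\theta_*b$, where $\theta_*$ is $\theta(X)$ or $\theta(-X)$. Let $q=q_\pm$ and $y=(x-q)/h$. With $L_\pm=\eps^{-1}(\frac12P^2\pm x-E_0)$, we have
\begin{gather*}
(i\partial_s-L_\pm)\W_\pm U=\W_\pm\Big(i\partial_sU+\frac12\partial_y^2U+\frac{\nu s}qU\Big),\\
i\xi_0b'=(X\sigma_3+c\sigma_1\mp X)b .
\end{gather*}
Therefore
\begin{equation}\label{one}
(i\partial_s-L)(\varphi B)=\W_\pm\Big(i\partial_sU+\frac12\partial_y^2U\Big)B+\frac{i\xi_0}h\theta_*'\,\varphi b+\mathcal E,
\end{equation}
where
\[
\mathcal E=\frac{\nu s}q\varphi B+\frac ih\big((P-\xi_0)\varphi\big)B'+\frac12\varphi B'' .
\]
Now $(P-\xi_0)\varphi=\mp s\varphi-ih\W_\pm\partial_yU$. Also $B'=\mp i\nu X\jap X^{-2}B+O(\jap X^{-2})$ and $B''=O(\jap X^{-2})$. The leading part of $\mathcal E$ is thus
\[
\frac{\nu s}h\Big(\frac hq-\frac X{\jap X^2}\Big)\varphi B=\frac{\nu s}q\,\frac{1+Xy}{\jap X^2}\,\varphi B .
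\]
On the support of the time cutoffs, $|q|$ is comparable to $|s|\jap s$. Using $X=q/h+y$, we find
\begin{equation}\label{Eb}
h^{1/2}|\mathcal E|\le\frac{C}{\jap X}\big(\jap{y/\jap s}|U|+|\partial_yU|\big),\qquad
\frac1{\jap X}\le\frac{Ch\jap{y/\jap s}^2}{h+|s|\jap s}.
\end{equation}
Hence $\mathcal E=O(\mathsf e(s))$.

On $|X|\le1$ we have $|y|\ge|q|/h-1$. The same inequality holds on the whole support of the outgoing terms when $s<0$, and of the incoming term when $s>0$. These pieces, and their contributions to the first term of \eqref{one} and to the nonlinearity, are $O(\jap{q/(h\jap s)}^{-K})$. For $|s|\ge\xi_0/2$, the term with $\theta_*'$ is $O(h/s^2)$ by the same inequality.

\subsection{Matching}
\emph{At the crossing.} For $|s|\le\xi_0/2$, the three terms containing $\theta_*'$ add up to
\[
\frac{i\xi_0}h\theta'(X)\big[(\W_+U_n^+)b^++(\W_-U_n^-)b^--(\W_-U_n^\inc)b^\inc\big].
\]
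Put $\sigma=s/h$ and $y_0=X-\xi_0\sigma$. The exponential in $\W_\pm$ has phase
\[
\xi_0x/\eps\pm(\xi_0\sigma^2/2-\sigma X)-h\sigma^3/6,
\]
and $y=y_0\pm h\sigma^2/2$. The three profiles have bounded time derivatives in $\Sch$, and at $s=0$ they equal $re^{-iy^2/\xi_0}a_n$, $\sqrt p\,a_n$ and $a_n$. Moreover $\xi_0\sigma^2-2\sigma X-y_0^2/\xi_0=-X^2/\xi_0$. Up to a phase and to an error $O(h\jap\sigma^{-K})$ on $|X|\le1$, the bracket is therefore
\[
h^{-1/2}a_n(y_0)\big[re^{-iX^2/\xi_0}b^++\sqrt p\,b^--b^\inc\big],
\]
which vanishes by \eqref{LZ}. The sum of the three terms is $O(\jap{s/h}^{-K})$.

\emph{Between two crossings.} For $\xi_0/2\le s\le\xi_0$ and $s'=s-2\xi_0$, the trapped packet appears twice in \eqref{Psi}, with weights $1-\zeta(s')$ and $\zeta(s')$. We have
\[
q_-(s')=-q_+(s),\qquad\int_0^s\dot q_+^2-\int_0^{s'}\dot q_-^2=\frac{2\xi_0^3}3 .
\]
On this packet, $B^+=(q_+/h)^{-i\nu}\mathbf e_1+O(h)$ and $\mathcal JB^\inc=(q_+/h)^{i\nu}\mathbf e_1+O(h)$. The exponential factor in $U_n^+$ changes it by $O(h^K)$. Since
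\[
q_+=2\xi_0^2\Big(1-\frac s{2\xi_0}\Big)\Big(1+\frac{s'}{2\xi_0}\Big),
\]
the definitions of $\Omega$ and $a_{n+1}$ give
\[
(\W_+(s)U_n^+(s))B^+=e^{i\Omega}\mathcal J\big[(\W_-(s')U_{n+1}^\inc(s'))B^\inc\big]+O(h).
\]
So the time cutoffs contribute $O(h)$ to $\Rem$, in the linear and in the cubic term.

\subsection{Nonlinear terms}\label{ss:nl}
For $s\ge0$, the function $\Theta^\pm(s/\gamma,y)$ and its $y$-derivatives are bounded by $C\jap y^K\jap{s/\gamma}^{-K}$. Since $\gamma^2=h$, for $0\le s\le\xi_0$ we obtain
\[
i\partial_sU_n^\pm+\tfrac12\partial_y^2U_n^\pm=\kappa\big(|U_n^\pm|^2+p_\mp|a_n(y\mp s^2/h)|^2\big)U_n^\pm+O(\gamma\jap{s/\gamma}^{-K}).
\]
The vectors $B^+$ and $B^-$ are orthonormal for $X\ge1$, and $q_--q_+=s^2$. The actual potential felt by $U_n^\pm$ is thus $\kappa(|U_n^\pm|^2+|U_n^\mp(s,y\mp s^2/h)|^2)$. We have $|U_n^\mp(s)|^2=p_\mp|a_n|^2+O(s)$ in $\Sch$. The resulting error is $O(s\jap{s^2/h}^{-K})$, which is $O(\mathsf e(s))$. The incoming profile, and the emitted one for $s\ge\xi_0$, solve \eqref{profile} exactly.

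Now take any other two among the trapped packet and the emitted ones, with local times $s$ and $s'$. By the formulas for $q_\pm$, their centres are at distance at least $C^{-1}(\jap s+\jap{s'})$. At every $x$, one of the two profiles is therefore evaluated at $|y|/\jap s\ge1/(Ch)$. The product of the two packets is at most $Ch^K\eta^{n+n'}\mathcal M_k^2$ in $L^\infty$, for $k$ large. Summing over $n$ and $n'$ proves Proposition~\ref{p:rem}. \qed

\subsection{Pointwise bounds}
Let $D=i\eps\partial_t$.

\begin{lemma}\label{l:pt}
Assume {\rm(R)} and $t\le\eps^{-N}$. For $j\ge1$,
\begin{gather*}
h^{1/2}|\Psi|+|D^j\Psi|\le C_j\min(\jap t^{-1/2},\omega),\qquad h^{1/2}\omega|\Psi|\le C\jap t^{-1},\\
\|D^j\Psi\|\le C_j,\qquad\|D^{j-1}\Rem\|\le C_j\eps^{-1}\jap t^3 .
\end{gather*}
\end{lemma}

\begin{proof}
For $s\ge\xi_0+1$, the $n$-th emitted packet has modulus at most $(hs)^{-1/2}|A_n(s,z)|$, with $z=(x-q_-)/(hs)$. Where $|x-q_-|\le q_-/2$, the weight $\omega$ is comparable to $s^{-1/2}$. Elsewhere $|z|\ge(s^2+|x|)/(Chs)$, and we use the decay in $z$ given by \eqref{Areg}. Bounded values of $s$ are treated in the same way. Since $\sum_n\eta^n\jap{t-t_n}^{-l}\le C\jap t^{-l}$, the bounds on $\Psi$ follow.

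On a profile, $D$ acts as $-h(i\dot q\,\partial_y+\ddot q\,y)+i\eps\partial_s+O(\eps)$. For the emitted packets, the first operator is $-h(y+is\partial_y+i\xi_0\partial_y)$, and $y+is\partial_y$ acts on $A_n$ as $i\partial_z$. By \eqref{Areg} and \eqref{eqA}, $D^j$ gains a factor $h\jap s^\mu\le Ch^{1/2}$, if $\mu$ is small. For the last bound, write $\Rem=\eps^{-1}(D-H+E_0)\Psi-\kappa h|\Psi|^2\Psi$ and note that $\|HD^j\Psi\|\le C_j\jap t^3$.
\end{proof}

\subsection{Logarithmic times}
We prove Theorem~\ref{all}\,(1), by the bootstrap argument of \cite{CF2,Ha}. By \eqref{data} and Proposition~\ref{p:rem},
\[
\|w(-T)\|+\|Pw(-T)\|+\int_{-T}^t(\|\Rem\|+\|P\Rem\|)\le Ch|\log h|e^{Ct}.
\]
By Proposition~\ref{p:an}, $h^{1/2}\|\Psi\|_\infty\le C$ and $h^{1/2}\|P\Psi\|_\infty\le Ce^{Ct}$. Also $[P,L]=-i\sigma_3$. As long as $h\|w\|_\infty^2\le1$, energy estimates give
\[
\frac d{dt}\|w\|\le C\|w\|+\|\Rem\|,\qquad\frac d{dt}\|Pw\|\le C\|Pw\|+Ce^{Ct}\|w\|+\|P\Rem\| .
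\]
So $\|w\|+\|Pw\|\le Ch|\log h|e^{Ct}$. Since $h\|w\|_\infty^2\le2h^{-1}\|w\|\|Pw\|$, the assumption persists for $t\le\beta|\log\eps|$, if $\beta$ is small. Proposition~\ref{p:an} also gives $\|\Psi_1-\Psi_0\|\le C\eps^{1/4}e^{Ct}$. \qed

\section{Convergence of the approximation for polynomial times}\label{sec:conv}

\subsection{Strategy of the proof}
The error satisfies
\begin{equation}\label{eqw}
(i\partial_t-L)w=\kappa h|\psi|^2w+\kappa h\big(2\RE(\bar\Psi\cdot w)+|w|^2\big)\Psi-\Rem .
\end{equation}
By \eqref{boot} and Lemma~\ref{l:pt},
\begin{equation}\label{en}
\frac d{dt}\|w\|^2=-2\kappa h\IM\int(\bar\Psi\cdot w)^2dx+O\big(h^{1/4}\jap t^{-1}\|w\|^2+\|\Rem\|\|w\|\big).
\end{equation}
Gronwall's lemma alone loses a factor $t^C$, where $C$ is not small. We remove this loss by studying $\bar\Psi\cdot w$ frequency by frequency, in the spirit of Banica and Vega \cite{BV}.

To recover \eqref{boot}, we bound many time derivatives of $w$. Part of the error may stay trapped at low energy for a very long time. We control this part by its mass, and the rest by a smoothing estimate in the sense of Kato \cite{Ka}.

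\subsection{The linearized equation}
\begin{lemma}\label{l:ode}
Let $v_0\ge1$, $|v|\le v_0$, $k_0\ge0$ and $k=k_0e^{-\tau}$. The solutions of $G_1'=kG_2$, $G_2'=-(k+v)G_1$ satisfy $|G_1(\tau)|\le C(v_0)|(G_1,G_2)(0)|$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
While $k\ge2v_0$, the quantity $(1+v/k)G_1^2+G_2^2$ has derivative $vk^{-1}G_1^2$, and $\int v_0k^{-1}d\tau\le1/2$. Afterwards, $G_1^2+kG_2^2$ has derivative
\[
2k(1-k-v)G_1G_2-kG_2^2\le k(1-k-v)^2G_1^2,
\]
and $\int k\,d\tau\le2v_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:L2}]
Fix $\ell\ge1$. Consider $[t',t'']\subset J$ with $t''\le e^\ell t'$, and set
\[
\mathsf w=\sup_{[t',t'']}\|w\|,\qquad\mathsf r=\int_{t'}^{t''}\|\Rem\| .
\]
We claim that, for $t'$ large and $\eps$ small in terms of $\ell$,
\begin{equation}\label{win}
\mathsf w\le C_1\ell\,\|w(t')\|+C_\ell\,\mathsf r,\qquad\text{with $C_1$ independent of $\ell$}.
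\end{equation}
Use Gronwall's lemma on an initial bounded interval, and then iterate \eqref{win}. With Proposition~\ref{p:rem}, this gives $\|w(t)\|\le C_\ell h|\log h|\jap t^{\log(2C_1\ell)/\ell}$. Taking $\ell$ large proves the proposition.

To prove \eqref{win}, we shall choose an integer $n_0$ and then $\Lambda\ge1$, both depending on $\ell$. The symbol $o(1)$ refers to $t'\to\infty$ and $\eps\to0$, with $\ell,n_0,\Lambda$ fixed. The constant $C'$ may depend on these three parameters.

The packets with $n>n_0$, including the trapped one, contribute at most $C\eta^{n_0}t^{-1}\|w\|^2$ to \eqref{en}. Products of distinct packets are $O(h^K)$, which is $o(1)/t$. It remains to treat each emitted packet $\phi$ with $n\le n_0$. By symmetry we may suppose that $n$ is even.

\emph{Step 1: a closed equation.} With $s=t-t_n$, define
\[
G(s,z)=hs\,(\bar\phi\cdot w)(t,q_-(s)+hsz).
\]
Then $\|G\|\le C\eta^n\|w\|$, and the contribution of $\phi$ to \eqref{en} is $-2\kappa s^{-1}\IM\int G^2dz$. By \eqref{one}, \eqref{Eb} and \eqref{Areg},
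\[
(i\partial_t-L)\phi=\kappa h|\phi|^2\phi+\Rem_\phi,\qquad P\phi=(\dot q_-+hz)\phi+\phi^\sharp,
\]
with $(hs)^{1/2}(s|\Rem_\phi|+|\phi^\sharp|)\le Chs^{-3/4}$. Since $V_\delta$ is symmetric,
\[
\bar\phi\cdot Lw-\overline{L\phi}\cdot w=-\frac\eps2\partial_x^2(\bar\phi\cdot w)-i\partial_x(\overline{P\phi}\cdot w).
\]
The change of variables removes the transport at speed $\dot q_-+hz$. Let $s'=t'-t_n$ and $\mathsf V(z)=2\kappa|A_n(s',z)|^2$. From \eqref{eqw} we obtain
\[
i\partial_sG+\frac1{2s^2}\partial_z^2G=\frac{\mathsf V}s\RE G+\partial_zF_1+F_2,\qquad F_1=-i\,\overline{\phi^\sharp}\cdot w .
\]
Here $\|F_1\|_{L^2_z}\le Cs^{-7/4}\mathsf w$ and $\|F_2\|\le o(1)s^{-1}\mathsf w+C\|\Rem\|$. Indeed, $F_2$ collects the terms containing $\Rem$ or $\Rem_\phi$, those containing another packet, those which are at least quadratic in $w$, and the variation of $|A_n|^2$. They are estimated by \eqref{boot}, \eqref{Areg} and the bounds in the proof of Lemma~\ref{l:pt}.

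Put $s=s'e^\tau$, so that $0\le\tau\le\ell+1$. Put also $\hbar=s'^{-1/2}$ and $\mathsf K=-\frac12\hbar^2\partial_z^2$. Then
\begin{equation}\label{eqG}
i\partial_\tau G=e^{-\tau}\mathsf KG+\mathsf V\RE G+F,\qquad\int\|(1+\mathsf K)^{-1/2}F\|\,d\tau\le o(1)\mathsf w+C\mathsf r .
\end{equation}
Let $\chi_\Lambda=\chi(\mathsf K/\Lambda)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\emph{Step 2: high frequencies.} With $\mathsf m=(1-\chi_\Lambda)\mathsf K^{-1}$,
\[
\frac d{d\tau}\Big(e^\tau\!\int G\,\mathsf mG\Big)=-2i\int G(1-\chi_\Lambda)G+e^\tau\!\int(\mathsf mG)\big(G-2i\mathsf V\RE G-2iF\big).
\]
Since $\|\mathsf m(1+\mathsf K)^{1/2}\|\le C\Lambda^{-1/2}$, the integral of $\int G(1-\chi_\Lambda)G$ over any $[0,\tau_1]$ is bounded by $C_\ell\Lambda^{-1/2}\mathsf w(\mathsf w+\mathsf r)$.

\emph{Step 3: low frequencies.} We have $|\IM\int G\chi_\Lambda G|\le2\|\chi_\Lambda\RE G\|\,\|G\|$. Let $\mathcal P(\tau_1,\tau;v,k_0)$ be the propagator of the system in Lemma~\ref{l:ode}. Let $Q(\tau)$ be the $\hbar$-quantization of the first row of
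\[
\chi(\xi^2/2\Lambda)\,\mathcal P(\tau_1,\tau;\mathsf V(z),\xi^2/2).
\]
This symbol has compact support in $\xi$, and bounded derivatives by \eqref{Areg}. The composition formula of the semi-classical calculus \cite{Zw} and \eqref{eqG} give
\[
\Big\|\frac d{d\tau}\big[Q(\tau)(\RE G,\IM G)\big]\Big\|\le C'\hbar\|G\|+C'\|(1+\mathsf K)^{-1/2}F\| .
\]
At $\tau=\tau_1$, the bracket is $\chi_\Lambda\RE G$. By Lemma~\ref{l:ode} and the sharp G\aa rding inequality, $\|Q(0)\|\le C+o(1)$, with $C$ independent of $\ell$, $n$ and $\Lambda$. Hence
\[
\|\chi_\Lambda\RE G(\tau_1)\|\le C\eta^n\|w(t')\|+o(1)\mathsf w+C'\mathsf r .
\]

We now integrate \eqref{en} and sum over $n\le n_0$:
\[
\mathsf w^2\le\|w(t')\|^2+C\ell\|w(t')\|\mathsf w+\big(C\ell\eta^{n_0}+C_{\ell,n_0}\Lambda^{-1/2}+o(1)\big)\mathsf w^2+C'\mathsf r\mathsf w .
\]
Choosing $n_0$ and then $\Lambda$ large gives \eqref{win}.
\end{proof}

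\subsection{Two linear estimates}
\begin{lemma}\label{l:airy}
We have $|f(x)|\le Ch^{-1}\omega(x)(\|f\|+\|Hf\|)$.
\end{lemma}

\begin{proof}
The term $\delta\sigma_1$ is bounded, so by symmetry it suffices to treat the scalar operator $\frac12P^2+x$. Its normalized generalized eigenfunctions are $\alpha\operatorname{Ai}(\alpha(x-E))$, with $\alpha=2^{1/3}\eps^{-2/3}$. Their squares are at most $C\eps^{-1}|x-E|^{-1/2}$. Apply the Cauchy--Schwarz inequality to the eigenfunction expansion of $f$, and use $\int|x-E|^{-1/2}\jap E^{-2}dE\le C\omega^2$.
\end{proof}

\begin{lemma}\label{l:kato}
Let $\chi$ be as above. If $(i\partial_t-L)f=F_1+F_2$ on $J$, then
\[
\|\omega(1-\chi(H))f\|_{L^2(J;L^2)}\le Ch^{-1/16}\big(\|f(-T)\|+\|F_1\|_{L^1(J;L^2)}+\|\omega^{-1}F_2\|_{L^2(J;L^2)}\big).
\]
\end{lemma}

\begin{proof}
Let $T_*=\eps^{-N}$, $\lambda=E\pm i\eps/T_*$, $u=(H-\lambda)^{-1}F$, and suppose first that $|E|\ge1$. Hats denote the unitary Fourier transform associated with $P$.

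\emph{Step 1: a bound in Fourier space.} We deduce it from the boundedness of transfer matrices, as in \cite{Si}. With $\mathsf q=E-\xi^2/2$, the equation $(H-E)e=0$ reads
\[
i\eps\sigma_3\hat e'=(\mathsf q-\delta\sigma_1)\hat e .
\]
The set $\{|\mathsf q|\le2\delta\}$ consists of at most two intervals of length $O(\delta)$. There $|(|\hat e|^2)'|\le2\delta\eps^{-1}|\hat e|^2$, and $\delta^2/\eps$ is bounded. Elsewhere the quantity $\bar{\hat e}\cdot(1-\delta\mathsf q^{-1}\sigma_1)\hat e$ is comparable to $|\hat e|^2$. Its derivative is $-(\delta/\mathsf q)'\,\bar{\hat e}\cdot\sigma_1\hat e$, and $\delta/\mathsf q$ has bounded variation on that set. So the transfer matrices are uniformly bounded.

By Duhamel's formula, $|\hat u(\xi)|\le C(|\hat u(\xi')|+\eps^{-1}\|\hat F\|_{L^1})$ for $|\xi-\xi'|\le T_*$. Average the square of this inequality in $\xi'$, and use $\eps T_*^{-1}\|u\|^2\le\|\hat F\|_{L^1}\|\hat u\|_\infty$. We get
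\begin{equation}\label{res1}
\|\hat u\|_\infty\le C\eps^{-1}\|\hat F\|_{L^1}.
\end{equation}

\emph{Step 2: weights in $x$.} Define
\[
\|u\|_{\mathcal X}=\sup_\xi\|\hat u\|_{L^2(\xi,\xi+1)},\qquad\|u\|_{\mathcal Y}=\sup_{R\ge1}R^{-1/4}\|u\|_{L^2(|x|\le R)} .
\]
We claim that
\begin{equation}\label{ell}
\|u\|_{\mathcal Y}\le C\|u\|_{\mathcal X}+C\|F\| .
\end{equation}
Take $\chi_R=\chi(x/R)$, with $\chi$ supported in $[-2,2]$. Multiplication by $\chi_R$ is uniformly bounded on $\mathcal X$. For a large $M$, let $S$ be the $M\sqrt R$-neighbourhood of $\{\pm\sqrt{2\max(E,0)}\}$. Then $\|\widehat{\chi_Ru}\|_{L^2(S)}\le C_MR^{1/4}\|u\|_{\mathcal X}$. Outside $S$, we have $|\xi^2/2-\lambda|\ge\frac12M\sqrt R\max(M\sqrt R,|\xi|)$. Moreover
\[
(\tfrac12P^2-\lambda)\chi_Ru=\chi_RF-V_\delta\chi_Ru-i\eps P(\chi_R'u)+\tfrac12\eps^2\chi_R''u .
\]
So the norm of $\widehat{\chi_Ru}$ outside $S$ is at most $C\|F\|+CM^{-1}\|u\|_{L^2(|x|\le2R)}$. For $M$ large, the last term is absorbed, which proves \eqref{ell}.

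Let $\sigma>1/4$, so that $\|\jap x^{-\sigma}u\|\le C\|u\|_{\mathcal Y}$. By \eqref{res1} and \eqref{ell},
\[
\|\jap x^{-\sigma}u\|\le C\eps^{-1}\sum_{j\in\mathbf Z}\|\hat F\|_{L^2(j,j+1)} .
\]
By duality, $\|u\|_{\mathcal X}\le C\eps^{-1}\|\jap x^\sigma F\|$. A second use of \eqref{ell} gives
\[
\|\jap x^{-\sigma}(H-\lambda)^{-1}\jap x^{-\sigma}\|\le C\eps^{-1}.
\]
We interpolate with $\|(H-\lambda)^{-1}\|\le T_*/\eps$, taking $\sigma$ close to $1/4$. This gives $\|\omega(H-\lambda)^{-1}\omega\|\le C\eps^{-1}h^{-1/16}$.

\emph{Step 3: conclusion.} The operator $(\chi(E)-\chi(H))(H-\lambda)^{-1}$ is uniformly bounded. Hence, for \emph{all} real $E$,
\[
\|\omega(1-\chi(H))(H-\lambda)^{-1}\omega\|\le C\eps^{-1}h^{-1/16}.
\]
Plancherel's theorem in $t$, with the weights $e^{\mp t/T_*}$, gives the estimate for $F_2$, for both the retarded and the advanced propagator. Adding these two bounds and using the $TT^*$ argument gives the homogeneous estimate. Minkowski's inequality then gives the one for $F_1$.
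\end{proof}

\subsection{Time derivatives and end of the proof}
\begin{proof}[Proof of Proposition~\ref{p:Linf}]
For $m\ge2$ and $t\in J$, let
\[
Y(t)=\sum_{j\le m}\|D^jw\|_{L^\infty([-T,t];L^2)},\qquad S(t)=\sum_{j\le m}\|\omega D^jw\|_{L^2([-T,t];L^2)} .
\]
In the time variable $(t+T)/\eps$, standard energy estimates propagate the bounds on $\|x^jP^k\psi\|$ over a unit interval, because $\eps\|\psi\|_\infty^2\le2\|\psi\|\|P\psi\|$. Hence $Y(-T+\eps)\le C_m$.

Now assume \eqref{boot} and $t\ge-T+\eps$. Write the right-hand side of \eqref{eqw} as $F'+F''-\Rem$, where $F'$ is linear in $w$ and $F''$ contains the quadratic and cubic terms. By Lemma~\ref{l:pt},
\[
\sum_{j\le m}\|D^jF'(t)\|\le(C_0+C_mh^{1/2})\jap t^{-1}Y(t),
\]
with $C_0$ independent of $m$. For $F''$, we use Moser's product estimate in the variable $t/\eps$, at fixed $x$. Its constant is uniform, since the interval has length at least $1$ in this variable. By \eqref{boot} and Lemma~\ref{l:pt},
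\[
\sum_{j\le m}\|\omega^{-1}D^jF''\|_{L^2([-T,t];L^2)}\le C_mh^{1/4}S(t).
\]

Below, $K$ denotes exponents which may depend on $N$ but not on $m$. Put $\mathcal A=C_m\eps^{-K}+2C_0\int_{-T}^t\jap{t'}^{-1}Y(t')\,dt'$. This bounds the initial values of the $D^jw$ and the $L^1L^2$ norms of the $D^j(F'-\Rem)$. The energy identities for the $D^jw$ give
\[
Y\le C\mathcal A+C_mh^{1/8}S .
\]
For the low energies we iterate $Dw=(H-E_0)w+\eps(F'+F''-\Rem)$, and find
\[
\|\chi(H)D^jw\|\le C_m\Big(\|w\|+\eps\sum_{i<j}\|D^i(F'+F''-\Rem)\|\Big).
\]
With Lemma~\ref{l:kato} and $\|w\|\le C$, this gives
\[
S\le C_mh^{-1/16}(\mathcal A+h^{1/4}S)+C_m(\eps^{-K}+\eps Y+\eps S).
\]
For small $\eps$, these two inequalities imply $Y\le C\mathcal A$, with $C$ independent of $m$. By Gronwall's lemma, $Y\le C_m\eps^{-K}$ on $J$, again with $K$ independent of $m$.

We have $\sup_J\|w\|\le h^{15/16}$. This follows from Proposition~\ref{p:L2}, or from Theorem~\ref{all}\,(1) if $t_*=-T+\eps$. For $m$ large, the Landau--Kolmogorov inequality in $t/\eps$ gives
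\[
\sup_J\|Dw\|\le C_m\big(\sup_J\|w\|\big)^{1-1/m}Y^{1/m}\le h^{7/8}.
\]
The equation then gives $\|Hw\|\le Ch^{7/8}$. (For $t_*=-T+\eps$, use $\|\psi\|_\infty^2\le C/\eps$ in place of \eqref{boot} to bound the nonlinear term.) By Lemma~\ref{l:airy}, $h^{1/2}|w|\le Ch^{3/8}\omega$, and both assertions follow.
\end{proof}

\section{Transitions between the modes for all times}\label{sec:trans}

In this section $\kappa$ is arbitrary. We show that the emitted mass never comes back, using the following observable. Let $\vartheta$ and $m$ be smooth nondecreasing functions from $0$ to $1$. We require $\operatorname{supp}\vartheta'\subset[\frac1{50},\frac1{20}]$, and $m'=m_1^2$ with $m_1\in C_c^\infty([\frac14,\frac12])$. Put $f=\vartheta(x/t^2)\psi_-$.

\begin{proposition}\label{p:ret}
For $T_1\ge1$ and $T_2\ge T_1+1$,
\[
\|\psi_-(T_2)\|_{L^2(x>0)}^2\ge\big(m(P/T_1)f(T_1),f(T_1)\big)_{L^2}-Ch^{1/2}.
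\]
\end{proposition}

\subsection{A priori estimates}
Let $\rho=|\psi|^2$, $W=\kappa h\rho$ and $j=\RE(\bar\psi\cdot P\psi)$. The quantity $\frac12\|P\psi\|^2+\frac\kappa2\eps^{3/2}\|\rho\|^2$ has a time derivative of size $O(\|P\psi\|)$. Also $\eps^{3/2}\|\rho\|^2\le Ch\|P\psi\|$. Hence $\|P\psi(t)\|\le C\jap t$.

Next we use the interaction Morawetz argument of \cite{PV}. We have $\partial_t\rho+\partial_xj=0$ and
\[
\partial_tj+\partial_x\Big(|P\psi|^2-\frac{\eps^2}4\partial_x^2\rho+\frac\kappa2\eps^{3/2}\rho^2\Big)=-\bar\psi\cdot\sigma_3\psi .
\]
Since $j^2\le\rho|P\psi|^2$ and $\int\rho^3\le C\|\partial_x\rho\|^{4/3}$,
\[
\frac d{dt}\iint_{x'<x}\rho(x')j(x)\,dx'dx\ge\frac14\|P\rho\|^2-C\eps^{1/6}\|P\rho\|^{4/3}-C .
\]
Therefore
\begin{equation}\label{mor}
\int_0^t\|P\rho\|^2dt'\le C\jap t .
\end{equation}

Divide $[T_1,T_2]$ into intervals $I$ of length between $h$ and $2h$. For a scalar function $g$, set
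\[
[g]_I=\inf_I\|g\|+\|(i\partial_t-L_-)g\|_{L^1(I;L^2)} .
\]
The Avron--Herbst change of variables removes the linear potential in $L_-$. So the Strichartz estimate and the bilinear estimate of Ozawa and Tsutsumi \cite{OT} give, through Duhamel's formula,
\begin{equation}\label{bil}
\|g\|_{L^4(I;L^\infty)}\le C\eps^{-1/4}[g]_I,\qquad\||P|^{1/2}(g_1\bar g_2)\|_{L^2(I\times\R)}\le C[g_1]_I[g_2]_I .
\end{equation}
The same holds with $L_+$. Apply this to the two components of $\psi$. Their linear coupling is $ch^{-1}\sigma_1$, which is bounded in $L^1(I)$. By a continuity argument, these components have bounded norms $[\,\cdot\,]_I$, and
\begin{equation}\label{Wint}
\int_Ih\|\psi\|_\infty^2\,dt\le Ch^{1/2}.
\end{equation}

Put $\alpha_I=\|P\rho\|_{L^2(I\times\R)}$ and $\beta_I=\||P|^{1/2}\rho\|_{L^2(I\times\R)}$. By \eqref{bil}, $\beta_I\le C$. By \eqref{Wint} and interpolation, $\beta_I^2\le Ch^{-1/4}\alpha_I$. By \eqref{mor} and H\"older's inequality, the sum of $h\beta_I$ over the intervals meeting $[T_1,t]$ is at most $Ch^{1/8}t$.

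\subsection{Proof of Proposition~\ref{p:ret}}
Define $\Lambda(t)$ by $\Lambda(T_1)=0$ and $\dot\Lambda=C_2\beta_I$ on $I$, where $C_2$ will be a large constant. For small $\eps$, we have $0\le\Lambda\le t/20$. This shift in frequency will absorb the nonlinear force. Set
\[
\Xi=\frac{P+\Lambda(t)}t,\qquad M(t)=(m(\Xi)f,f)_{L^2},\qquad g=m_1(\Xi)f .
\]

On the support of $f$, we have $|\partial_x\chi_\delta^-|\le Cht^{-4}$. Writing $\vartheta$ for $\vartheta(x/t^2)$, we get
\[
(i\partial_t-L_-)f=(W+W_1)f+i(\partial_t\vartheta+\partial_x\vartheta\,P)\psi_-+O(ht^{-3}).
\]
Here $W_1$ is $\eps^{-1}(x-\sqrt{x^2+\delta^2})$, smoothly cut off to $x\ge t^2/100$. It satisfies $|W_1|\le Ct^{-2}$ and $\|[W_1,m(\Xi)]\|\le C\eps t^{-5}$. In particular $[f]_I\le C$.

The term with the derivatives of $\vartheta$ contributes to $M'$ a quadratic form in $\psi_-$. Its principal symbol is $2m\vartheta\,\partial_x\vartheta\,(\xi-2x/t)$. This is nonnegative, because $\xi\ge t/5$ and $2x/t\le t/10$ on its support. In the variables $(x/t^2,\xi/t)$, the Planck constant is $\eps t^{-3}$. By the sharp G\aa rding inequality, this contribution is at least $-C\eps t^{-4}$.

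The explicit time dependence and $L_-$ contribute $t^{-1}((1+\dot\Lambda-\Xi)g,g)$. Hence
\begin{equation}\label{Mp}
M'\ge\frac{\dot\Lambda}t\|g\|^2-\big|([W,m(\Xi)]f,f)\big|-Cht^{-3}.
\end{equation}

To estimate the commutator, write, for real $u$ and $\Delta$,
\[
m(u+\Delta)-m(u)=\Delta\,m_1(u+\Delta)m_1(u)+\Delta\int e^{i\lambda u}k(\lambda,\Delta)\,d\lambda .
\]
The function of $u$ represented by the last integral is
\[
\int_0^1m_1^2(u+\sigma\Delta)\,d\sigma-m_1(u+\Delta)m_1(u).
\]
All its derivatives are $O(\min(1,|\Delta|))$ in $L^1_u$, so $|k|\le C\jap\lambda^{-3}|\Delta|^{1/2}$. In the Fourier kernel of the commutator, $\Delta$ is the frequency of $W$ divided by $t$. By the Cauchy--Schwarz inequality and \eqref{bil},
\[
\int_I\big|([W,m(\Xi)]f,f)\big|\,dt\le\frac{Ch}t\beta_I[g]_I^2+\frac{Ch}{t^{3/2}}\alpha_I\int\jap\lambda^{-3}[e^{i\lambda\Xi}f]_I[f]_I\,d\lambda,
\]
where $t$ is any point of $I$. Since $\|\Xi f\|\le C$, we have $[e^{i\lambda\Xi}f]_I\le C\jap\lambda$. So the last integral is bounded.

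Next, $(i\partial_t-L_-)g=Wg+[m_1(\Xi),W]f+O(1/t)$, and
\[
\|[m_1(\Xi),W]\|\le C\eps^{-1/2}\int\min(1,|\xi|/t)\,|\hat W(\xi)|\,d\xi\le Ct^{-1/2}\|P\rho\| .
\]
Using \eqref{Wint} to absorb $Wg$, we obtain
\[
[g]_I\le2\inf_I\|g\|+Ch/t+C(h/t)^{1/2}\alpha_I .
\]
The factor $2$ does not depend on $C_2$. So for $C_2$ large, the first term of \eqref{Mp} absorbs the contribution of $\inf_I\|g\|$, and
\[
\int_IM'dt\ge-C\big(h^2t^{-3}+h^2t^{-2}\alpha_I^2+ht^{-3/2}\alpha_I\big).
\]
By \eqref{mor}, the sum of these errors over the intervals meeting $[\tau,2\tau]$ is $O((h/\tau)^{1/2})$. Summing over dyadic $\tau$ gives $M(T_2)\ge M(T_1)-Ch^{1/2}$. Finally, $M(T_2)\le\|\psi_-(T_2)\|^2_{L^2(x>0)}$. \qed

\subsection{End of the proof of Theorem~\ref{all}}
Take $\beta$ small, so that the factors $e^{Ct}$ below are at most $\eps^{-1/16}$ for $t\le\beta|\log\eps|$.

Up to $O(\jap X^{-1})$, the vectors $B^\inc$ and $B^+$ are parallel to $\chi_\delta^+$, and $B^-$ is orthogonal to it. For $t_{n-1}<t<t_n$, the profile of the trapped packet has mass $(1-p)^n\|a\|^2$. With point (1) and the second inequality in \eqref{Eb}, this proves (2) for $t\le\beta|\log\eps|$.

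Let $T_1=\beta|\log\eps|-1$. Up to $O(\eps^{\beta'})$, for some $\beta'>0$, $\psi(T_1)$ is the sum of the packets emitted at the times $t_n\le T_1/4$. Indeed, the other packets have total norm $O(\eta^{T_1/8\xi_0})$. The packets with $n$ even are centred at points with $x\ge T_1^2/4$ and $\xi\ge3T_1/4$, and those with $n$ odd lie in $x<0$. Hence
\[
\big(m(P/T_1)f(T_1),f(T_1)\big)=\sum_{n\text{ even}}p(1-p)^n\|a\|^2+O(\eps^{\beta'})=\frac{\|a\|^2}{2-p}+O(\eps^{\beta'}).
\]
Apply Proposition~\ref{p:ret} to $\psi$, and in the same way to $\mathcal J\psi$. For every $t\ge\beta|\log\eps|$,
\[
\|\psi_-(t)\|^2_{L^2(x>0)}\ge\frac{\|a\|^2}{2-p}-C\eps^{\beta'},\qquad
\|\psi_-(t)\|^2_{L^2(x<0)}\ge\frac{(1-p)\|a\|^2}{2-p}-C\eps^{\beta'}.
\]
The two main terms add up to $\|a\|^2$, and the total mass is $\|a\|^2+O(h|\log h|)$. This proves (3), and shows that $\|\psi_+(t)\|^2\le C\eps^{\beta'}$. For these times we also have $(1-p)^n\le C\eps^{\beta'}$, so (2) holds for all $t$. \qed

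\end{document}
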